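# GIBBS CANONICAL DISTRIBUTION AND THE EXACT THRESHOLD OF STABILITY FOR WEAKLY INTERACTING MECHANICAL SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov derived the Gibbs distribution for a fixed number $n\ge2$ of weakly interacting subsystems without the ergodic hypothesis. His derivation requires a stationary density of class $C^2$ in the phase variables and the coupling parameter $\varepsilon$. We remove all regularity assumptions on the perturbed state. A state of independent integrable subsystems is canonical as soon as stationary measures approach it in total variation at the rate $o(\varepsilon\ln(1/\varepsilon))$. For every $n$ this rate cannot be replaced by $O(\varepsilon\ln(1/\varepsilon))$. Instead of a dense Poincaré set, $n+1$ harmonics of the interaction suffice, and then the unperturbed densities need not be continuous. For two degrees of freedom we find the exact asymptotics of the distance to the stationary measures. We also treat a chain of pendula and, in the uniform norm, nonintegrable subsystems.

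## 1. Introduction

Equilibrium thermodynamics is obtained from mechanics by averaging over the *Gibbs canonical distribution*
$$\rho=ce^{-\beta H}.\tag{1.1}$$
The traditional derivation of (1.1) lets the number of subsystems tend to infinity and assumes ergodicity, which KAM theory often excludes.

Kozlov [1] found a derivation for a fixed number $n\ge 2$ of subsystems with one degree of freedom and the Hamiltonian $H_0+\varepsilon H_1+o(\varepsilon)$. He assumes a stationary density $\rho_\varepsilon$ of class $C^2$ jointly in the phase variables and $\varepsilon$, such that $\rho_0$ is a product over the subsystems. If the subsystems are non-degenerate and the Poincaré set is dense, then $\rho_0=ce^{-\beta H_0}$. In [2] he extended this to nonintegrable subsystems under the same $C^2$ assumption, and left its weakening as a separate problem.

This assumption is a strong one. The stationary states obtained by time averaging are in general only known to be measurable. The natural distance between two ensembles is the total variation, which measures the largest difference between the probabilities they assign to one event. We ask how close in this distance a product state must be to the stationary states for (1.1) to follow.

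EXAMPLE 1. Let $H=\frac12|I|^2+\varepsilon A(I)\cos(k\cdot\varphi)$, where $k\in\mathbb Z^n\setminus\{0\}$, $A$ is smooth and $|A|\le1$. The actions move along a line, $I(t)=I+\lambda(t)k$, and conservation of energy gives $|\lambda\,k\cdot I+\frac12\lambda^2|k|^2|\le2\varepsilon$. Since $\lambda$ is continuous and $\lambda(0)=0$,
$$|\lambda(t)|\le C\varepsilon\big((k\cdot I)^2+\varepsilon\big)^{-1/2}\quad\text{for all }t.\tag{1.2}$$
Integrate (1.2) across the resonance $k\cdot I=0$. We find that the time average of any smooth compactly supported density $\rho_0(I)$ differs from $\rho_0$ by $O(\varepsilon\ln(1/\varepsilon))$ in $L^1$.

We shall show that this logarithm is exactly what separates the Gibbs distribution from the other product states.

The idea of selecting equilibrium states by their stability is due to Haag, Kastler and Trych-Pohlmeyer [3]. Lebowitz, Aizenman and Goldstein [4] used it for finite classical systems to single out, in the typical case, functions of the energy. Infinite classical systems are treated in [5]. Recent quantitative work concerns deviations of ensemble averages in nearly integrable systems [6] and the response of Mather measures [7]. The preprint [8] announces Arnold diffusion for generic analytic perturbations with at least three degrees of freedom. For those perturbations, a uniform limit of continuous stationary densities would be constant on connected energy levels, whatever the rate. That argument does not apply to a prescribed interaction, to two degrees of freedom, or to total variation. To our knowledge the threshold and the asymptotic formula below are new.

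## 2. The main result

Let the subsystem with number $a$, $1\le a\le n$, $n\ge2$, have action-angle variables $(I_a,\varphi_a)\in B_a\times\mathbb T^{d_a}$, where $B_a$ is open and connected. Its Hamiltonian $h_a(I_a)$ is assumed non-degenerate: $\det h_a''\ne0$. Put $N=\sum d_a$, $B=\prod B_a$ and $M=B\times\mathbb T^N$. Measures on tori are normalized to one, and $dz=dI\,d\varphi$. Consider
$$H_\varepsilon=H_0+\varepsilon H_1+\varepsilon R_\varepsilon,\qquad H_0=\sum h_a,\qquad\varepsilon>0.\tag{2.1}$$
These functions are of class $C^2$ on $M$, and $R_\varepsilon\to0$ in $C^1$ on compact sets. We write
$$\omega=\nabla H_0,\qquad s_k=k\cdot\omega,\qquad H^{(k)}(I)=\int H_1e^{-ik\cdot\varphi}d\varphi,\qquad \ell=\ln(1/\varepsilon),$$
and $\{f,g\}=\partial_\varphi f\cdot\partial_Ig-\partial_If\cdot\partial_\varphi g$. Constants denoted by $C$ do not depend on $\varepsilon$.

A locally finite measure $\mu$ on $M$ is *stationary* if it satisfies the Liouville equation in the weak form
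$$\int\{f,H_\varepsilon\}\,d\mu=0\quad\text{for all }f\in C_c^1(M).\tag{2.2}$$
Singular measures are allowed. So are restrictions to $M$ of invariant measures on a larger phase space.

We call a density $\rho_0$ *stable* if there are a sequence $\varepsilon\to0$ and stationary measures $\mu_\varepsilon$ such that, for every compact $K\subset B$,
$$\Delta_K:=|\mu_\varepsilon-\rho_0dz|(K\times\mathbb T^N)=o(\varepsilon\ell).\tag{2.3}$$
Independence of the uncoupled subsystems means that
$$\rho_0=p_1(I_1,\varphi_1)\cdots p_n(I_n,\varphi_n),\tag{2.4}$$
where the $p_a$ are probability densities.

We use two alternative conditions on the interaction. The *Poincaré set* [1, 9] consists of the points $I$ at which $s_k(I)=0$ and $H^{(k)}(I)\ne0$ for $N-1$ linearly independent vectors $k\in\mathbb Z^N$.

For the second condition let all $d_a=1$, and let $e_1,\dots,e_n$ be the standard basis. Consider a harmonic $k=me_a-m'e_b$, where $a\ne b$ and $m,m'$ are positive integers. We call it *effective* if, whenever $m\omega_a(I_a)=m'\omega_b(I_b)$, the remaining actions can be chosen so that $H^{(k)}(I)\ne0$. Its *ratio* is $m/m'$.

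**Theorem 1.** *Let the density (2.4) be stable, and let one of the following conditions hold.*

*(a) The $p_a$ are of class $C^1$, and the Poincaré set is dense in $B$.*

*(b) All $d_a=1$, $h_a\in C^\infty$ and $\omega_a(B_a)=(0,\infty)$. The $p_a$ are measurable and locally bounded away from zero. The pairs $\{a,b\}$ having an effective harmonic form a connected graph on $\{1,\dots,n\}$. One pair has three effective harmonics with ratios $r_0,r_1,r_2$ such that $\ln(r_1/r_0)$ and $\ln(r_2/r_0)$ are rationally independent.*

*Then, for some constants $c$ and $\beta$,*
$$\rho_0=ce^{-\beta H_0}.\tag{2.5}$$
*For every $n\ge2$ the statement becomes false if $o(\varepsilon\ell)$ in (2.3) is replaced by $O(\varepsilon\ell)$.*

**Remark 1.** A $C^2$ family of densities has $\Delta_K=O(\varepsilon)$, so case (a) contains Theorem 1 of [1]. Case (b) needs only $n+1$ harmonics; the three ratios may be $1,2,3$. It applies to trigonometric polynomials $H_1$, whose Poincaré set is nowhere dense.

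**Remark 2.** Let $H_1+R_\varepsilon$ be uniformly bounded. Then the density (2.5) is within $O(\varepsilon)$ of the stationary density $c_\varepsilon e^{-\beta H_\varepsilon}$. Any other product density covered by the theorem is at distance at least $\mathrm{const}\cdot\varepsilon\ell$ from all stationary measures. Intermediate rates do not occur.

## 3. Derivation of Gibbs distribution

Poincaré's method [9] differentiates the Liouville equation in $\varepsilon$, which is impossible here. We put the small divisors into the test function instead. If $f$ is supported in $K\times\mathbb T^N$, then by (2.2)
$$\Big|\int\{f,H_\varepsilon\}\rho_0\,dz\Big|\le\Delta_K\sup|\{f,H_\varepsilon\}|.\tag{3.1}$$
Letting $\varepsilon\to0$, we see that a stable density is stationary for $H_0$. Its Fourier coefficients therefore satisfy $s_k\rho_0^{(k)}=0$. By non-degeneracy $\nabla s_k\ne0$ for $k\ne0$, so the set $s_k=0$ has measure zero. Hence $\rho_0$ and its factors depend on the actions only.

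Let $d\sigma_k$ be the surface measure on $s_k=0$ divided by $|\nabla s_k|$. For fixed $L,\delta>0$ we have $\int_{-\delta}^{\delta}(s^2+L^2\varepsilon)^{-1/2}ds=\ell+O(1)$. Consequently, for continuous $\psi$ with compact support in $B$,
$$\frac1\ell\int\frac{\psi\,dI}{\sqrt{s_k^2+L^2\varepsilon}}\longrightarrow\int_{s_k=0}\psi\,d\sigma_k.\tag{3.2}$$

**Lemma 1.** *Let $\rho_0(I)$ be locally integrable, $k\neq0$, and $H^{(k)}\ne0$ on a compact set $K$. For small $\varepsilon$ and all $W\in C^1(B)$ supported in $K$,*
$$\varepsilon\Big|\int\rho_0\,k\cdot\nabla W\,dI\Big|\le C\Delta_K\big(\|s_kW\|_\infty+\varepsilon\|W\|_{C^1}\big).\tag{3.3}$$

*Proof.* Let $U$ be the $k$-th Fourier coefficient of $H_1+R_\varepsilon$. On $K$ it is bounded in $C^1$ and bounded away from zero, uniformly for small $\varepsilon$. Take $f=(W/U)e^{-ik\cdot\varphi}$. Then $\{f,H_0\}=-is_kf$, so $\sup|\{f,H_\varepsilon\}|$ is at most a constant times the bracket in (3.3). Moreover,
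$$\int\{f,H_\varepsilon\}\,d\varphi=-i\varepsilon\Big(\frac WU\,k\cdot\nabla U+U\,k\cdot\nabla\frac WU\Big)=-i\varepsilon\,k\cdot\nabla W.$$
Now apply (3.1). ∎

*Proof of Theorem 1, case (a).* Put $w=(s_k^2+\varepsilon)^{-1/2}$ and $W=\psi w$, where $\psi$ is smooth and compactly supported in $\{H^{(k)}\ne0\}$. The bracket in (3.3) is bounded, so $\int\psi w\,k\cdot\nabla\rho_0\,dI=o(\ell)$. By (3.2) we obtain Poincaré's relation
$$k\cdot\nabla\rho_0=0\quad\text{wherever }s_k=0\text{ and }H^{(k)}\ne0.\tag{3.4}$$
Thus $\nabla\rho_0$ and $\omega$ are collinear on the Poincaré set, and by continuity everywhere.

Fix $b$. Choose a point of $B_b$ at which $p_b>0$ and some derivative $\partial_jh_b$ is nonzero, and let $\beta$ be the value of $-\partial_jp_b/(p_b\,\partial_jh_b)$ there. Collinearity and (2.4) give $\nabla p_a=-\beta p_a\nabla h_a$ on $B_a$ for every $a\ne b$. Hence $p_a=c_ae^{-\beta h_a}$. Exchanging $a$ and $b$ gives the same formula, with the same $\beta$, for $p_b$. ∎

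In case (b), $\nabla\rho_0$ need not have a restriction to a resonant surface, and (3.4) must be replaced. Suppose that all $d_a=1$, $h_a\in C^\infty$, $\omega_a>0$, and that the $p_a$ are locally bounded away from zero. Then $u_a=\ln p_a$ is locally integrable. The local inverse temperature $\beta_a=-u_a'/\omega_a$ is a distribution on $B_a$. We express it in the coordinate $x=\omega_a(I_a)$.

**Lemma 2.** *Under these assumptions let (2.4) be stable. Let $k=me_a-m'e_b$ with $m,m'>0$, and let $s_k(I^*)=0$, $H^{(k)}(I^*)\ne0$. Then, as distributions near $x=\omega_a(I_a^*)$,*
$$\beta_a(x)=\beta_b(mx/m').\tag{3.5}$$

*Proof.* Take a small closed box $Q$ about $I^*$. Let $\eta$ be a product of even one-dimensional mollifiers of width $\sqrt\varepsilon$. Then $P=\eta*\rho_0=\prod P_a(I_a)$ is again a product. Put
$$W=\eta*\big(\mathbf 1_Q\,w\operatorname{sign}(k\cdot\nabla P)\big),\qquad w=(s_k^2+\varepsilon)^{-1/2}.$$
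Over distances of order $\sqrt\varepsilon$ the function $w$ changes by a bounded factor. Hence $|W|\le Cw$ and $|\nabla W|\le C/\varepsilon$, so the bracket in (3.3) is bounded. Moving the derivative and the convolution onto $\rho_0$, we get $\int_Q|k\cdot\nabla P|\,w\,dI=o(\ell)$. On $Q$ the function $P$ is bounded away from zero uniformly in $\varepsilon$. Therefore
$$\int_Q\big|m(\ln P_a)'-m'(\ln P_b)'\big|\,w\,dI=o(\ell).\tag{3.6}$$

Let $\psi$ be smooth and supported inside $Q$. Let $\Psi_a^\varepsilon(I_a)$ be the integral of $\psi w/\ell$ over all actions except $I_a$. Use $s_k$ in place of $I_b$ as a variable of integration. As in (3.2), $\Psi_a^\varepsilon$ then converges in $C^1$ to the density $\Psi_a$ of the projection of $\psi\,d\sigma_k$ on the $I_a$-axis. The same holds with $a$ and $b$ exchanged. Also $\ln P_a\to u_a$ in $L^1_{\rm loc}$, because the logarithm is Lipschitz away from zero. Integrating by parts and using (3.6), we obtain
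$$m\langle u_a',\Psi_a\rangle=m'\langle u_b',\Psi_b\rangle.$$

The surface $s_k=0$ is a cylinder over the graph of a diffeomorphism $I_a\mapsto I_b$. This map carries $\Psi_a\,dI_a$ to $\Psi_b\,dI_b$, and $\Psi_a$ can be any test function supported near $I_a^*$. Hence $mu_a'$ is the pullback of $m'u_b'$. Dividing by $m\omega_a=m'\omega_b$ gives (3.5). ∎

*Proof of Theorem 1, case (b).* For an effective harmonic, (3.5) holds on all of $(0,\infty)$. For the distinguished pair this gives $\beta_b(r_0x)=\beta_b(r_1x)=\beta_b(r_2x)$. In the variable $\ln x$, the distribution $\beta_b$ thus has two incommensurable periods. The periods of a distribution form a closed group, so $\beta_b$ is a constant $\beta$. By (3.5) this value spreads along the connected graph. Hence $u_a=-\beta h_a+\mathrm{const}$ for every $a$. ∎

*Proof that the rate is sharp.* Let $h_a=I_a^2/2$ on $(0,\infty)$, and let $k$ run through the vectors
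$$e_1-e_2,\quad2e_1-e_2,\quad3e_1-e_2,\quad e_1-e_j\ \ (3\le j\le n).$$
Choose distinct rays in $B$, one in each hyperplane $k\cdot I=0$. Surround them by narrow closed convex cones in $B\cup\{0\}$ that meet only at the origin. Let $A_k$ be smooth on $B$, homogeneous of degree zero, supported in its cone and equal to $1$ on its ray, with $0\le A_k\le1$. Put $H_1=\sum A_k(I)\cos(k\cdot\varphi)$ and $R_\varepsilon=0$. All these harmonics are effective.

Where all $A_k$ vanish the actions are constant, so each set $\{A_k>0\}$ is invariant. In it the motion is that of Example 1. The line $I+\lambda k$ meets the cone in a compact subset of $B$, so the flow is complete.

The density $\rho_0=\exp(-\sum I_a)$ satisfies (b) and is not canonical. The sets $\{H_\varepsilon\le E\}$ have finite volume, so by Birkhoff's theorem the time average $\rho_\varepsilon$ of $\rho_0$ is a stationary probability density. By (1.2),
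$$|\rho_\varepsilon-\rho_0|\le C\varepsilon\rho_0\sum_k\big((k\cdot I)^2+\varepsilon\big)^{-1/2}.$$
The integral of the right side is $O(\varepsilon\ell)$. Theorem 1 is proved. ∎

**Remark 3.** The third harmonic in (b) is needed. Delete $3e_1-e_2$ from this example and take $\beta_a(x)=2+\sin(2\pi\log_2x)$ for all $a$. Then (3.4) holds, so on compact sets $\rho_0$ varies along a trajectory by at most $C|\lambda|(|k\cdot I|+|\lambda|)\le C\varepsilon$. This density is stable but not canonical.

## 4. Exact asymptotics in the analytical case

Let $\rho_0(I)$ be any probability density of class $C^1$, not necessarily a product. Let $D(\varepsilon)$ be the infimum of $|\mu-\rho_0dz|(M)$ over stationary probability measures. For $1<q\le\infty$, let $D_q(\varepsilon)$ be the infimum of $\|\rho-\rho_0\|_{L^q}$ over stationary probability densities.

In this section, sums over $k$ contain one vector from each pair $\pm k$ of primitive integer vectors. Put
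$$V_k(I,\theta)=\sum_{j\ne0}H^{(jk)}(I)e^{ij\theta},\qquad m_k(I)=\min_{c\in\mathbb R}\int|V_k(I,\theta)-c|\,d\theta,$$
$$\kappa=\sum_k\int_{s_k=0}m_k\,|k\cdot\nabla\rho_0|\,d\sigma_k\in[0,\infty].\tag{4.1}$$
Thus $\kappa=0$ exactly when (3.4) holds.

**Theorem 2.** *(i) For every $N\ge 2$ we have $\liminf_{\varepsilon\to0}D(\varepsilon)/(\varepsilon\ell)\ge\kappa$. If $\kappa>0$, then $D_q(\varepsilon)\ge c_q\varepsilon^{\frac12+\frac1{2q}}$ for small $\varepsilon$, with $c_q>0$.*

*(ii) Let $n=N=2$ and let $H_\varepsilon=H_0+\varepsilon H_1$ be real analytic. Suppose that $\omega_1,\omega_2>0$ and $\omega_1^2h_2''+\omega_2^2h_1''\ne0$. Let $\rho_0\in C^2$ have compact support. Then $\kappa<\infty$ and*
$$D(\varepsilon)\le\kappa\varepsilon\ell+C\varepsilon,\qquad D_q(\varepsilon)\le C_q\varepsilon^{\frac12+\frac1{2q}}.$$
*In particular,*
$$\lim_{\varepsilon\to0}\frac{D(\varepsilon)}{\varepsilon\ln(1/\varepsilon)}=\kappa.\tag{4.2}$$

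For example, if $h_a=I_a^2/2$, $H_1=\cos(\varphi_1-\varphi_2)$ and $\rho_0=p_1p_2$, then $\kappa=\frac2\pi\int|p_1'(x)p_2(x)-p_1(x)p_2'(x)|\,dx$.

*Proof of (i).* By duality, $m_k(I)$ is the supremum of $\int gV_k\,d\theta$ over smooth $g(\theta)$ with $|g|\le1$ and zero mean. Distinct resonant surfaces meet in sets of $\sigma_k$-measure zero. Fix $\kappa'<\kappa$, keep finitely many terms of (4.1), and divide the surfaces into small pieces. This gives finitely many vectors $k_j$, functions $g_j$ as above, and functions $\psi_j\in C_c^\infty(B)$ with $|\psi_j|\le1$ and disjoint supports, such that
$$\sum_j\int_{s_{k_j}=0}\psi_j\,(k_j\cdot\nabla\rho_0)\Big(\int g_jV_{k_j}d\theta\Big)d\sigma_{k_j}>\kappa'.$$
Let $G_j$ be a periodic primitive of $g_j$, and put
$$f=\sum_j\psi_j(I)\,G_j(k_j\cdot\varphi)\,(s_{k_j}^2+L^2\varepsilon)^{-1/2}.$$
Then $|\{f,H_0\}|\le1$ and $|\{f,H_\varepsilon\}|\le1+CL^{-2}+o(1)$, with $C$ independent of $L$. Integration by parts gives
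$$\int\{f,H_\varepsilon\}\rho_0\,dz=\varepsilon\int f\,\partial_\varphi(H_1+R_\varepsilon)\cdot\nabla\rho_0\,dz.$$
Since $\int|f|\,dz=O(\ell)$, the term with $R_\varepsilon$ is $o(\varepsilon\ell)$. Further, $\int G_j(k_j\cdot\varphi)\,\partial_\varphi H_1\,d\varphi=-k_j\int g_jV_{k_j}d\theta$. By (3.2), the modulus of the whole integral exceeds $\kappa'\varepsilon\ell$ for small $\varepsilon$. Apply (3.1), and let first $\varepsilon\to0$, then $L\to\infty$, then $\kappa'\to\kappa$.

If $\kappa>0$, then (3.4) fails at some point for some integer vector $k$. Use the function $f$ of Lemma 1 with $W=\varepsilon^{-1/2}\psi\,\chi(s_k/\sqrt\varepsilon)$. Here $\psi$ and $\chi$ are nonnegative bump functions concentrated near that point and near zero. The function $\{f,H_\varepsilon\}$ is bounded and supported on a set of volume $O(\sqrt\varepsilon)$. Its integral against $\rho_0$ has modulus at least $\mathrm{const}\cdot\varepsilon$. Hölder's inequality gives the bound for $D_q$. ∎

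*Proof of (ii).* We construct an approximate integral and average it in time. Fix compact rectangles $K_0$ and $K$ with $\operatorname{supp}\rho_0\subset\operatorname{int}K_0$, $K_0\subset\operatorname{int}K$ and $K\subset B$.

*Step 1. The approximate integral.* Let $c_k(I)$ be the smallest median of $V_k(I,\cdot)$. It realizes the minimum in $m_k$, and it changes by no more than $V_k$ does in the uniform norm. By analyticity, the bounds and Lipschitz constants of $V_k$, $c_k$ and $m_k$ on $K$ decay exponentially in $|k|$. We regularize the first-order term of classical perturbation theory:
$$F=\rho_0+\varepsilon\sum_k(k\cdot\nabla\rho_0)\big(V_k(I,k\cdot\varphi)-c_k(I)\big)\,v(s_k),\qquad v(s)=\frac s{s^2+\varepsilon}.\tag{4.3}$$

Take the frequencies as coordinates, so that $s_k$ is linear. The integrals over $s_k=t$ of the coefficient of $v(s_k)$, and of its modulus, are Lipschitz in $t$ with exponentially small constants. The function $v$ is odd, $\int_{-1}^1|v|\,ds=\ell+O(1)$, and $\|v\|_{L^q(\mathbb R)}=C_q\varepsilon^{-\frac12+\frac1{2q}}$ for $q>1$. Hence $\kappa<\infty$ and
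$$\|F-\rho_0\|_1\le\kappa\varepsilon\ell+C\varepsilon,\qquad\|F-\rho_0\|_q\le C_q\varepsilon^{\frac12+\frac1{2q}},\qquad\int F\,dz=1+O(\varepsilon).\tag{4.4}$$

The same estimates hold for $F^+=\max(F,0)$. Only the last needs comment. A nonnegative $C^2$ function with compact support satisfies $|\nabla\rho_0|\le C\sqrt{\rho_0}$. Thus $F\ge\rho_0-\varepsilon S\sqrt{\rho_0}\ge-\varepsilon^2S^2/4$, where $S$ is a sum of the $|v(s_k)|$ with exponentially decaying weights. So the negative part of $F$ has integral $O(\varepsilon^{3/2})$.

*Step 2. Invariant tori.* We use the KAM theorem in the following form ([10], the Classical KAM Theorem and Theorems A, B, with $r$ of order $\sqrt\varepsilon$). There are $L,\gamma_0,C>0$ and a fixed complex strip about $\mathbb T^2$ with this property. Let $L\sqrt\varepsilon\le\gamma\le\gamma_0$ and $I^*\in K$, and let $\nu=\omega(I^*)$ satisfy
$$|k\cdot\nu|\ge\gamma|k|^{-2}\quad\text{for all integer }k\ne0.\tag{4.5}$$
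Then there is an invariant torus $(I(\theta),\varphi(\theta))$ with $\dot\theta=\nu$. It is Lipschitz in $\nu$ and analytic in the strip, where
$$|I(\theta)-I^*|\le C\sqrt\varepsilon,\qquad|\varphi(\theta)-\theta|\le C\sqrt\varepsilon/\gamma.$$
The union $\mathcal T_\gamma$ of these tori covers $K_0\times\mathbb T^2$ up to volume $C\gamma$. Increasing $L$, we may assume that the tori are graphs over $\varphi$.

We need a finer description. The invariance equations are
$$\nu\cdot\partial_\theta I=-\varepsilon\partial_\varphi H_1,\qquad\nu+\nu\cdot\partial_\theta(\varphi-\theta)=\omega(I)+\varepsilon\partial_IH_1.$$
By (4.5), inverting $\nu\cdot\partial_\theta$ on functions of zero mean costs a factor $C/\gamma$ on a smaller strip ([10], Lemma 1). The first equation gives $I-\langle I\rangle=O(\varepsilon/\gamma)$, where $\langle I\rangle$ is the mean over $\theta$. The mean of the second gives $\langle I\rangle=I^*+O(\varepsilon)$, because $\varepsilon^2/\gamma^2\le C\varepsilon$. The second equation then gives $\varphi=\theta+O(\varepsilon/\gamma^2)$ after a shift of $\theta$. Substituting these estimates into the first equation, we get
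$$I=I^*-\varepsilon\sum_kk\,\frac{V_k(I^*,k\cdot\varphi)}{k\cdot\nu}+O(E_\gamma),\qquad E_\gamma=\varepsilon+\frac{\varepsilon^2}{\gamma^3}.\tag{4.6}$$

It follows that $F$ is constant on the torus up to $O(E_\gamma)$. Indeed, for $s$ between $k\cdot\nu$ and $s_k(I)$ we have $|s-k\cdot\nu|\le C|k|\varepsilon/\gamma\le C|k|\sqrt\varepsilon$. Thus $(k\cdot\nu)^2\le C|k|^2(s^2+\varepsilon)$, and
$$|v'(s)|\le\frac1{s^2+\varepsilon}\le\frac{C|k|^6}{\gamma^2},\qquad\Big|v(k\cdot\nu)-\frac1{k\cdot\nu}\Big|\le\frac{\varepsilon|k|^6}{\gamma^3}.$$
So in the sum in (4.3) we may replace $I$ by $I^*$ and $v(s_k)$ by $1/(k\cdot\nu)$, with an error $O(E_\gamma)$ in $F$. Now expand $\rho_0(I)$ about $I^*$ using (4.6). The terms containing $V_k$ cancel, and the remaining terms do not depend on $\varphi$.

*Step 3. The other trajectories.* Every trajectory starting at $z=(I,\varphi)\in K_0\times\mathbb T^2$ satisfies
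$$|I(t)-I|\le C\sqrt\varepsilon\quad\text{for all }t.\tag{4.7}$$
This is the classical confinement between tori [11], and we recall the argument. Let $\vartheta=\omega_1/\omega_2$. By the hypothesis on $H_0$, the functions $(H_\varepsilon,\vartheta,\varphi)$ are coordinates near $\{I\}\times\mathbb T^2$. Take $\gamma=L\sqrt\varepsilon$. Outside a set of ratios of measure $O(\sqrt\varepsilon)$, all frequencies in $\omega(K)$ with a given ratio satisfy (4.5).

For a large constant $A$, choose such ratios $\vartheta^\pm$ with $A\sqrt\varepsilon\le\pm(\vartheta^\pm-\vartheta(I))\le2A\sqrt\varepsilon$. Each gives a continuous family of tori with energies $H_0(I^*)+O(\sqrt\varepsilon)$. So each family contains a torus on the energy level of $z$. These two tori are graphs $\vartheta=\vartheta^\pm+O(\sqrt\varepsilon)$, with a constant independent of $A$. For large $A$ they enclose $z$, which proves (4.7).

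*Step 4. Averaging.* Let $\Omega(z)$ be the oscillation of $F$ along the trajectory of $z$. By (4.7) it vanishes outside $K_0\times\mathbb T^2$. By (4.7) and (4.4) with $q=\infty$, we have $\Omega\le C\sqrt\varepsilon$ everywhere. On $\mathcal T_\gamma$ we have $\Omega\le CE_\gamma$.

Let $\gamma$ run through the values $2^jL\sqrt\varepsilon\le\gamma_0$, $j\ge0$. In $K_0\times\mathbb T^2$, the complement of the first set $\mathcal T_\gamma$ has volume $O(\sqrt\varepsilon)$. Each set $\mathcal T_\gamma\setminus\mathcal T_{2\gamma}$, and also the last $\mathcal T_\gamma$, has volume $O(\gamma)$ there. Hence, for $1\le q<\infty$,
$$\int\Omega^q\,dz\le C_q\varepsilon^{(q+1)/2}+C_q\sum_\gamma\gamma E_\gamma^q\le C_q'\varepsilon^{(q+1)/2}.$$
The time average of $F^+$ is stationary and nonnegative. It has the same integral as $F^+$ and differs from $F^+$ by at most $\Omega$. Normalizing it and using (4.4) completes the proof. ∎

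**Remark 4.** Take $h_a=I_a^2/2$ on $(0,\infty)$ and an analytic $H_1(\varphi_1,\varphi_2)$ with no zero Fourier coefficients. The Poincaré set is dense, and no compactly supported $C^2$ product density is canonical. By Theorem 2 the rate is therefore sharp in case (a) of Theorem 1 as well.

**Remark 5.** We do not prove (4.2) for $N\ge3$, where Arnold diffusion can violate (4.7). There the upper bound is tied to the volume left free by primary and secondary tori. For generic natural systems this volume is known to be $O(\varepsilon)$ only up to a logarithmic correction [12].

## 5. Application to a chain of weakly connected pendula

Consider the system treated in [1], in suitable units:
$$H_\varepsilon=\sum_{a=1}^n\Big(\frac{y_a^2}2-\cos x_a\Big)+\varepsilon\sum_{a=1}^{n-1}\cos(x_a-x_{a+1}).$$
Define $D(\varepsilon)$ as in Section 4, now on the whole phase space $(\mathbb T\times\mathbb R)^n$.

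**Theorem 3.** *Let $\rho_0$ be a product of continuous positive probability densities. Either $\rho_0=ce^{-\beta H_0}$ with $\beta>0$, and then $D(\varepsilon)=O(\varepsilon)$, or $\liminf D(\varepsilon)/(\varepsilon\ell)>0$.*

*Proof.* The bound for the Gibbs density was noted in Remark 2. Suppose that the lower limit is zero. The separatrices divide each phase cylinder into two regions of rotations and one of oscillations; from the last we remove the equilibrium. Then $\rho_0$ is stable on every product of such regions.

Let $\lambda$ be the elliptic modulus and $\mathrm K(\lambda)$ the complete elliptic integral. For positive rotations,
$$\sin\tfrac x2=\operatorname{sn}t,\quad\cos\tfrac x2=\operatorname{cn}t,\quad t=\frac{\mathrm K\varphi}\pi,\quad\lambda^2=\frac2{1+h},\quad\omega=\frac\pi{\lambda\mathrm K}\in(0,\infty).$$
For oscillations,
$$\sin\tfrac x2=\lambda\operatorname{sn}t,\quad\cos\tfrac x2=\operatorname{dn}t,\quad t=\frac{2\mathrm K\varphi}\pi,\quad\lambda^2=\frac{1+h}2,\quad\omega=\frac\pi{2\mathrm K}\in(0,1).$$
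Both cases are non-degenerate, since $d\mathrm K/d\lambda>0$. Write $\cos x=\sum_{m\ge0}\xi_m\cos m\varphi$ and $\sin x=\sum_{m\ge1}\zeta_m\sin m\varphi$.

In the standard cosine series of $\operatorname{dn}$, $\operatorname{cn}$ and $-\operatorname{sn}^2$, all nonconstant terms have positive coefficients [13, §22.11]. Also $\operatorname{dn}'=-\lambda^2\operatorname{sn}\operatorname{cn}$ and $\operatorname{cn}'=-\operatorname{sn}\operatorname{dn}$. Hence $\xi_m,\zeta_m>0$ for all $m\ge1$ in the case of positive rotations. Negative rotations change the sign of $\zeta_m$. For oscillations, $\xi_1=0$ and $\zeta_1>0$.

For neighbours $a,b$, the harmonic $me_a-m'e_b$ has the coefficient
$$\tfrac14\big(\xi_m(I_a)\xi_{m'}(I_b)+\zeta_m(I_a)\zeta_{m'}(I_b)\big).$$
If all pendula rotate in the same direction, it is positive for all $m,m'\ge1$. Theorem 1(b) then gives a common constant $\beta_+$ for positive rotations and a common constant $\beta_-$ for negative ones.

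Now let $a$ oscillate and let its neighbour rotate in either direction. The coefficient with $m=m'=1$ is nonzero, and every frequency of oscillation is a frequency of rotation. By Lemma 2, $\beta_a=\beta_+=\beta_-=:\beta$ in the region of oscillations. Thus $p_ae^{\beta h_a}$ is constant in each of the three regions. Continuity makes these constants equal, and integrability gives $\beta>0$. ∎

## 6. Nonintegrable subsystems

In the setting of [2] the smoothness assumption can also be replaced by the rate $o(\varepsilon\ell)$, now in the uniform norm. We do not claim that the rate is optimal here.

Let $h_a$ be Hamiltonians on arbitrary connected symplectic manifolds, and let $H_\varepsilon$ on their product be as in (2.1). A product of $n$ periodic orbits is an invariant torus of $H_0$, with angles $\varphi_a$ and frequencies $\omega_a>0$. Following [2], we call it a *Poincaré torus* if there are $n-1$ independent vectors $k\in\mathbb Z^n$ such that $k\cdot\omega=0$ and the $k$-th Fourier coefficient of $H_1$ on the torus is nonzero.

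**Theorem 4.** *Let the energies $(h_1,\dots,h_n)$ of the Poincaré tori be dense in the product of the ranges of the $h_a$. Let $\rho_0=\prod p_a(h_a)$ with positive $p_a\in C^1$. Suppose that, along a sequence $\varepsilon\to0$, there are measurable stationary densities with $\operatorname{ess\,sup}|\rho_\varepsilon-\rho_0|=o(\varepsilon\ell)$ on every compact set. Then $\rho_0=ce^{-\beta H_0}$.*

*Proof.* Take a periodic orbit of $H_0$, and let $J$ be the mean of $\{\rho_0,H_1\}$ along it. Consider perturbed trajectories starting within $\varepsilon$ of a point of this orbit. By Gronwall's inequality they stay within $O(\sqrt\varepsilon)$ of the unperturbed motion up to the time $T=\alpha\ell$, for a small constant $\alpha>0$. Since $\{\rho_0,H_0\}=0$,
$$\rho_0(z(T))-\rho_0(z(0))=\varepsilon\int_0^T\{\rho_0,H_1+R_\varepsilon\}\,dt=\alpha\varepsilon\ell\,(J+o(1)).$$
The flow preserves volume, and $\rho_\varepsilon(z(T))=\rho_\varepsilon(z(0))$ for almost all these initial points. So the left side is $o(\varepsilon\ell)$, and $J=0$.

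All orbits on a Poincaré torus are periodic. On such a torus
$$\{\rho_0,H_1\}=\rho_0\sum_a\beta_a\omega_a\,\partial_{\varphi_a}H_1,\qquad\beta_a=-p_a'/p_a.$$
This function has zero mean along every orbit, so its Fourier coefficients with $k\cdot\omega=0$ vanish. Hence the vector $(\beta_a\omega_a)$ is orthogonal to the same $n-1$ independent vectors as $\omega$. It follows that $\beta_1(h_1)=\dots=\beta_n(h_n)$. By density and continuity this holds for all energies, so all $\beta_a$ equal one constant. ∎

**Remark 6.** In [2] the dependence of $p_a$ on the energy alone is deduced, on each connected regular energy region, from a condition on the uncoupled subsystems. Smoothness in $\varepsilon$ is needed there only for Proposition 3. The argument above is local in the energies and replaces that proposition.

## References

1. V. V. Kozlov. Canonical Gibbs distribution and thermodynamics of mechanical systems with a finite number of degrees of freedom. *Regul. Chaotic Dyn.* 4:2 (1999), 44–54.
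2. V. V. Kozlov. On justification of Gibbs distribution. *Regul. Chaotic Dyn.* 7:1 (2002), 1–10.
3. R. Haag, D. Kastler, E. Trych-Pohlmeyer. Stability and equilibrium states. *Comm. Math. Phys.* 38 (1974), 173–193.
4. J. L. Lebowitz, M. Aizenman, S. Goldstein. On the stability of equilibrium states of finite classical systems. *J. Math. Phys.* 16 (1975), 1284–1287.
5. M. Aizenman, G. Gallavotti, S. Goldstein, J. L. Lebowitz. Stability and equilibrium states of infinite classical systems. *Comm. Math. Phys.* 48 (1976), 1–14.
6. X. Liu, Y. Li. Statistical ensemble deviation estimates for nearly integrable Hamiltonian systems. arXiv:2602.17963.
7. A. Sorrentino, J. Zhang, S. Zhu. Statistical regularity and linear response of Mather measures for Tonelli Lagrangian systems. arXiv:2603.11576.
8. A. Gulkanov. The Arnold diffusion conjecture for generic analytic Hamiltonian systems with three or more degrees of freedom. arXiv:2612.36634.
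9. V. V. Kozlov. *Symmetries, Topology and Resonances in Hamiltonian Mechanics.* Springer, 1996.
10. J. Pöschel. A lecture on the classical KAM theorem. *Proc. Sympos. Pure Math.* 69 (2001), 707–732; arXiv:0908.2234.
11. V. I. Arnold, V. V. Kozlov, A. I. Neishtadt. *Mathematical Aspects of Classical and Celestial Mechanics.* 3rd ed., Springer, 2006.
12. L. Biasco, L. Chierchia. Singular KAM theory. arXiv:2309.17041.
13. F. W. J. Olver et al. (eds.). *NIST Handbook of Mathematical Functions.* Cambridge Univ. Press, 2010.
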